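\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bin}{Bin}

\title{The Optimal Error in Simulating a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cooper and Spencer showed that Propp's $P$-machine follows the expected behavior of a random walk on $\Z^d$ up to an error bounded in terms of $d$ alone. We prove that the best possible bound is $\kappa d^{5/4}-\frac13 d\ln d+O(d)$, with $\kappa\approx 8.8$ explicit, whatever the order in which the rotors serve the directions. The order does affect the term $O(d)$, and we find the best and worst orders to within $o(d)$. If each vertex may have its own order, the best bound becomes $\sqrt{2/\pi}\,d^{3/2}\ln d+O(d^{3/2})$. We also prove one of the three conjectures of Cooper and Spencer and disprove another.
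\end{abstract}

Jim Propp's $P$-machine replaces the coin tosses of a random walk on $\Z^d$ by rotors. List the $2d$ directions in some cyclic order, and give each vertex a rotor pointing in one of them. In one step, every vertex deals out the chips it holds: a chip leaves in the direction of the rotor, the rotor advances one place in the list, and so on. Cooper and Spencer \cite{CS} proved that if all chips start on vertices of one parity, then the number of chips at any vertex, at any time, is within a constant $C_d$ of the number expected had the chips walked at random. The parity hypothesis cannot be dropped \cite{FKK}. Here we determine how large the constant has to be.

The answer is known in two cases. Cooper, Doerr, Spencer and Tardos \cite{CDST} found that $C_1\approx2.29$. Doerr and Friedrich \cite{DF} found that $C_2\approx 7.83$ if the rotors turn in a circle, and $C_2\approx7.29$ otherwise. Both papers use exact formulas for the walk which are special to $d\le2$. The proof in \cite{CS} uses the local central limit theorem in a fixed dimension and gives no explicit bound, and to our knowledge no polynomial bound on $C_d$ has been published. For a related process on the finite cube $\{0,1\}^d$, Friedrich, Gairing and Sauerwald \cite{FGS} placed the error between $d/2$ and $O(d^{3/2})$. Our main result is that {\it the optimal constant on $\Z^d$ is asymptotic to $\kappa d^{5/4}$, for every ordering of the directions.}

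Here is an informal account of the exponent. Each of the $2d$ neighbors of the origin can send it a stray chip in the last step, for an error of about $2d$. The vertices at distance $t$ together can do about $d/\sqrt t$, because the $t$ directions leading toward the origin are scattered around the rotor. This lasts until $t$ is of order $\sqrt d$, when a walk begins to contain pairs of opposite steps. From then on the same vertices are responsible for many values of $t$, and a rotor cannot favor the origin at all of them. The total is about $\sum_{t\le\sqrt d}d/\sqrt t$, which has order $d^{5/4}$.

\section{The Proof}

Put $D=2d$. An {\em ordering} $\omega$ is a list $\be_0,\ldots,\be_{D-1}$ of the directions, with indices read modulo $D$. Call it {\em paired} if $\be_{2i+1}=-\be_{2i}$ for all $i$, and {\em circular} if $\be_{j+d}=-\be_j$ for all $j$. Up to symmetries of $\Z^d$ there is one ordering of each kind. The {\em error} at a vertex is the number of chips which the $P$-machine puts there, minus the expected number for the random walk.

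Let $C_d(\omega)$ be the supremum of the absolute error when every rotor uses $\omega$. The supremum is over all vertices, times, initial rotor states, and initial configurations of one parity. Let $C_d^*$ be the supremum when we may also choose an ordering separately for each vertex. Finally, set
$$
\psi(\lambda)=e^{-\lambda}\frac{\lambda^{\lfloor\lambda\rfloor}}{\lfloor\lambda\rfloor!},
\qquad
\kappa=\sqrt\pi\int_0^\infty\lambda^{-3/4}\psi(\lambda)\,d\lambda\approx 8.8 .
$$

\begin{theorem}\label{main}
The following hold as $d\to\infty$, uniformly in $\omega$.
\begin{enumerate}
\item[(a)] $C_d(\omega)=\kappa\, d^{5/4}-\frac13\,d\ln d+O(d)$.
\item[(b)] $C_d({\rm paired})-o(d)\le C_d(\omega)\le C_d({\rm circular})+o(d)$, and the difference $C_d({\rm circular})-C_d({\rm paired})$ is at least $cd$ for an absolute $c>0$.
\item[(c)] $C_d^*=\sqrt{2/\pi}\;d^{3/2}\ln d+O(d^{3/2})$.
\end{enumerate}
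\end{theorem}

By (b), no formula valid for all orderings has a smaller error term than (a).

We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $L^1$-norm. The constants in $O(\cdot)$ and $\ll$ are absolute unless we say otherwise, and $d$ is large. The function $\psi$ is continuous and decreasing, and $|\lambda\psi'(\lambda)|\le\psi(\lambda)$ away from the integers. By Stirling's formula, $\psi(\lambda)=(2\pi\lambda)^{-1/2}(1+O(1/\lambda))$ for $\lambda\ge1$.

Let $\xi_1,\ldots,\xi_t$ be independent uniform directions, let $\bX$ be their sum, and let $N(\be)$ count those equal to $\be$. Put $p_t(\bx)=\Pr(\bX=\bx)$, with $p_t=0$ for $t<0$, and put
$$q_t=p_t-p_{t-2}.$$
For $t\ge2$, let $M$ count the pairs $a<b$ with $\xi_a=-\xi_b$, and let $\lambda_t=\E M=t(t-1)/4d$. Deleting such a pair leaves the endpoint unchanged, so $\E[M;\bX=\bx]=\lambda_tp_{t-2}(\bx)$. That is,
\begin{equation}\label{qM}
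q_t(\bx)=\E[1-M/\lambda_t\,;\,\bX=\bx].
\end{equation}
The events counted by $M$ are pairwise independent, so $\Var M\le\lambda_t$. By Cauchy--Schwarz,
\begin{equation}\label{chi}
|q_t|_1^2\le\sum_{\bx}\frac{q_t(\bx)^2}{p_t(\bx)}\ll\frac d{(t+1)^2}.
\end{equation}
The sum is over the support of $p_t$, and the bound is trivially true for $t=0,1$ as well.

For a real function $f$ on the directions, with average $\bar f$, define
$$
S_r(f)=\sum_{0\le j<r}\bigl(f(\be_j)-\bar f\bigr),\qquad m(f)=\max_rS_r(f),
$$
and $\osc(f)=m(f)+m(-f)$. Note that $S_r$ has period $D$ in $r$. The functional $m$ is convex, positively homogeneous, and unchanged when a constant is added to $f$. Also $0\le m(f)\le|f|_1$.

Let $\delta_\be$ be the indicator of $\be$. For $w\in\R^k$, put $\mu(w)=\E\, m(\sum_aw_a\delta_{\xi_a})$. Kac's formula \cite{Kac} says that the partial sums of exchangeable integrable variables satisfy $\E\max_{0\le r\le D}S_r=\sum_{r=1}^D\E\max(S_r,0)/r$. Here $S_r$ has mean zero and variance at most $|w|^2r/D$, so
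\begin{equation}\label{kac}
\mu(w)=\mu(-w)=\sum_{r=1}^D\frac{\E|S_r|}{2r}\le|w|.
\end{equation}

The functions to which we apply $m$ are
$$
u_{t,\bx}(\be)=p_{t-1}(\bx-\be),\qquad v_{t,\bx}(\be)=q_{t-1}(\bx-\be).
$$
Thus $v_{t,\bx}=u_{t,\bx}-u_{t-2,\bx}$. Since the steps are exchangeable,
\begin{equation}\label{uN}
u_{t,\bx}=\frac Dt\,\E[N;\bX=\bx]\qquad(t\ge1).
\end{equation}
Define
$$A_t^\pm=\sum_\bx m(\pm v_{t,\bx}).$$
If the orderings vary, the term for $\bx$ is computed with the ordering at the vertex $-\bx$.

\begin{claim}\label{tail}
We always have $A_t^\pm\le 2D$ and $A_t^\pm\ll d^2t^{-3/2}$. If all rotors share an ordering, then $A_t^\pm\ll(d/t)^{3/2}$.
\end{claim}

The first bound follows from $m(f)\le|f|_1$, and it settles $t\le3$. For $t\ge4$ let $s=\lfloor t/2\rfloor$, so that $v_{t,\bx}=\sum_\by q_{t-s}(\by)u_{s,\bx-\by}$. By (\ref{chi}) and (\ref{uN}), every seminorm satisfies
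$$
\sum_\bx\|v_{t,\bx}\|\le|q_{t-s}|_1\,\frac Ds\,\E\|N\|\ll\frac{d^{3/2}}{t^2}\,\E\|N\|,
$$
where $N$ now refers to $s$ steps. The seminorm $|f-\bar f|_1$ dominates $m(\pm f)$ for every ordering, and for it $\E\|N\|\le\sqrt{Ds}$. With a common ordering we may use $\osc$ instead, and then $\E\|N\|\le2\sqrt s$ by (\ref{kac}). This proves Claim \ref{tail}.

\begin{claim}\label{exact}
For any assignment of orderings to the vertices, the supremum of the absolute error is exactly
$$\max\Bigl\{\sum_{t\ge1}A_t^+,\ \sum_{t\ge1}A_t^-\Bigr\}.$$
\end{claim}

The upper bound comes from the expansion in \cite{CS} and a summation by parts (compare \cite{FGS}). The lower bound is the forcing argument of \cite{CDST,DF}.

It suffices to consider the origin after $n$ steps. We may assume the chips start on vertices of the parity of $n$, since otherwise the error is zero. When $t$ steps remain, give a chip at $-\bx$ the weight $p_t(\bx)$. The error is the net change in total weight during the run. A move from $-\bx$ in direction $\be$ changes the weight by $u_{t,\bx}(\be)-\bar u_{t,\bx}$. Let $\rho_t=\rho_t(\bx)$ be the index of the direction in which the rotor at $-\bx$ points when $t$ steps remain, with $\rho_t=\rho_n$ for $t>n$. The moves from $-\bx$ contribute
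$$
\Delta_\bx=\sum_{t\ge1}\bigl(S_{\rho_{t-1}}(u_{t,\bx})-S_{\rho_t}(u_{t,\bx})\bigr).
$$
Only $t\equiv|\bx|_1\pmod 2$ matter. For these $t$ the parity hypothesis gives $\rho_t=\rho_{t+1}$. Since $u_{t,\bx}\to0$ as $t\to\infty$, we may regroup the terms:
\begin{equation}\label{Delta}
\Delta_\bx=\sum_{t\ge1}S_{\rho_{t-1}}(v_{t,\bx}).
\end{equation}
Summing over $\bx$ gives the upper bound.

For the converse let $n$ be even. We show that the states $\rho_{t-1}(\bx)$ with $1\le t\le n$, $|\bx|_1\le t$ and $|\bx|_1\equiv t$ can all be prescribed. Treat $s=n-t=0,1,\ldots,n-1$ in turn, and fix a direction $\be$. An extra initial pile of $D^s$ chips at $\bz+s\be$ splits evenly $s$ times, so it changes no rotor state during the first $s$ steps. After those steps it has added one chip at $\bz$, and all its other chips are at vertices $\bz'$ with $\bz'\cdot\be>\bz\cdot\be$. Taking the finitely many relevant $\bz=-\bx$ in order of increasing $\bz\cdot\be$, we can therefore set their chip counts modulo $D$, and hence their next rotor states. All the added piles are on even vertices.

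Choose each state to maximize $\pm S_r(v_{t,\bx})$. Then $\pm\sum_\bx\Delta_\bx$ is at least $\sum_{t\le n}A_t^\pm-\sum_{t>n}A_t^\mp$. Letting $n\to\infty$ and using Claim \ref{tail} proves Claim \ref{exact}.

\subsection{Averaging over Symmetries}

Until Section \ref{varying}, all rotors share an ordering. Let $V(f)$ be the average of $m(f\circ\gamma)$ over all signed permutations $\gamma$ of the coordinates. Since $q_{t-1}$ is invariant under these,
\begin{equation}\label{AV}
A_t^\pm=\sum_\bx V(\pm v_{t,\bx}).
\end{equation}
Let $\eta_1,\ldots,\eta_k$ be uniform directions conditioned to lie on distinct axes, and put $\nu(w)=\E\,m(\sum_aw_a\delta_{\eta_a})$. This is the value of $V$ at any function which takes the values $w_1,\ldots,w_k$ at $k$ directions on distinct axes and vanishes elsewhere. Unlike $\mu$, it depends on the ordering. We estimate $\mu$ first and then compare. Write $\one=(1,\ldots,1)\in\R^k$, $\mu_k=\mu(\one)$, and
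$$b(k)=\sqrt{\pi k/8}-1/6 .$$

\begin{claim}\label{iid}
For $k\ge1$ we have $\mu_k=b(k)+O(k^{-1/2}+k/d)$. For $w\in\Z^k$ we have $\mu(w)\le\mu_k+O(|w-\one|^2/\sqrt k)$.
\end{claim}

Take $\xi_a=\be_{\lfloor DU_a\rfloor}$ with $U_a$ uniform in $[0,1)$. Then $\mu_k$ is the expected maximum of $\#\{a:U_a<u\}-ku$ over the points $u=r/D$. This maximum is within $k/D$ of the supremum over $[0,1]$, which is $k$ times the one-sided Kolmogorov--Smirnov statistic. The mean of that supremum is
$$
\frac12\sum_{j=1}^k\frac{k!}{(k-j)!\,k^j}=\frac12\Bigl(\sqrt{\pi k/2}-\frac13+O(k^{-1/2})\Bigr).
$$
See \cite{BP} for the mean and \cite[\S1.2.11.3]{Knuth} for the expansion.

For the second statement let $Q=|w-\one|^2$. If $Q\ge k/2$, then (\ref{kac}) gives $\mu(w)\le\sqrt k+\sqrt Q\ll Q/\sqrt k$. Otherwise let $J=\{a:w_a\ne1\}$, so that $|J|<k/2$ and $\sum_Jw_a^2\le4Q$. Fix $u=r/D\in(0,1)$ and write $S_r=S'+S''$, where $S''$ collects the terms with $a\in J$. Then $\E(|S''|+S''^2)\ll u(1-u)Q$. The variable $S'$ is an independent centered binomial, so
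$$\Pr(|S'|\le y)\ll(1+y)/\sqrt{ku(1-u)}\qquad(y\ge0).$$
Taking expectations in
$$
|S'+S''|\le|S'|+S''\sgn S'+2|S''|\,1_{\{|S'|\le|S''|\}}
$$
gives $\E|S_r|\le\E|S'|+O(Q\sqrt{u/k})$. By (\ref{kac}), $\mu(w)\le\mu_{k-|J|}+O(Q/\sqrt k)$. Finally $\mu_{k-|J|}\le\mu_k$ by Jensen's inequality, and Claim \ref{iid} follows.

\begin{claim}\label{orbit}
For all $f$ and $f'$ we have $|V(f)-V(f')|\ll|f-f'|$. For $1\le k\le d/4$ and $w\in\Z^k$,
$$
\nu(\pm w)=\mu_k+O\bigl(|w-\one|^2/\sqrt k+k^{3/2}/d\bigr).
$$
\end{claim}

We build the $\xi_a$ from the $\eta_a$ by independent choices. With probability $1-(a-1)/d$ put $\xi_a=\eta_a$. Otherwise put $\xi_a=\pm\eta_b$, with a uniform sign and a uniform $b<a$. Given $\eta_1,\ldots,\eta_{a-1}$ and the earlier choices, $\xi_a$ is uniform, so the $\xi_a$ are indeed independent. For real $w$,
$$
\E\Bigl[\sum_aw_a\delta_{\xi_a}\Bigm|\eta\Bigr]
=\sum_a(w_a-w_a')\delta_{\eta_a}+\frac12\sum_aw_a''(\delta_{\eta_a}+\delta_{-\eta_a}),
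$$
where $w_a'=(a-1)w_a/d$ and $w_a''=\sum_{b>a}w_b/d$. Both $w'$ and $w''$ have norm at most $k|w|/d\le|w|/4$. By convexity,
$$\nu(w)\le\mu(w)+\nu(w')+\nu(-w'').$$
If $\nu_{\max}$ is the maximum of $\nu$ on the unit sphere, this and (\ref{kac}) give $\nu_{\max}\le1+\nu_{\max}/2$. Hence
$$\nu(w)\le2|w|\qquad\mbox{and}\qquad\nu(w)\le\mu(w)+4k|w|/d.$$
The directions can be split into a bounded number of sets, each with at most $d/4$ members on distinct axes. So $V(f)\ll|f|$, and the first statement follows by subadditivity. Also, for $w\in\Z^k$, Claim \ref{iid} and the inequality $|w|\le2\sqrt k+|w-\one|^2/\sqrt k$ give
\begin{equation}\label{upper}
\nu(\pm w)\le\mu_k+O\bigl(|w-\one|^2/\sqrt k+k^{3/2}/d\bigr).
\end{equation}

Convexity turns this into a lower bound. We treat the plus sign, as the other is identical. In our construction $\sum_a\delta_{\xi_a}=\sum_b(y_b\delta_{\eta_b}+z_b\delta_{-\eta_b})$, where $y$ and $z$ are nonnegative integer vectors independent of $\eta$. Put $n=y+z$. Given $y$ and $z$, this function is a convex combination of the functions $\sum_bn_b\delta_{\pm\eta_b}$, and all of these have the same law. Thus
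$$\mu_k\le\E\nu(n)\le\tfrac12\nu(\one)+\tfrac12\E\nu(2n-\one).$$
Now $n_b-1$ is a $\Bin(k-b,1/d)$ variable minus an indicator of mean $(b-1)/d$, so $\E|n-\one|^2\ll k^2/d$. Applying (\ref{upper}) to $2n-\one$ yields $\nu(\one)\ge\mu_k-O(k^{3/2}/d)$. Finally $\nu(w)\ge2\nu(\one)-\nu(2\cdot\one-w)$, and one more use of (\ref{upper}) proves Claim \ref{orbit}.

\subsection{The Main Terms}

By Claim \ref{tail}, the times $t>d/4$ contribute $O(d)$. For smaller $t$ we show that $v_{t,\bx}$ is nearly a constant plus a multiple of the function
$$\bx^+(\be)=\max(\bx\cdot\be,0).$$
Put $a_t=Dp_t/t$ for $t\ge1$ and $a_t=0$ for $t\le0$, and let $\alpha_t=a_t-a_{t-2}$. Note that
\begin{equation}\label{alpha}
\alpha_t=\frac Dt\,q_t+O\Bigl(\frac d{t^2}\,p_{t-2}\Bigr).
\end{equation}

\begin{claim}\label{factor}
For $1\le t\le d/4$ we have $v_{t,\bx}=\alpha_t(\bx)\bx^++\beta_t(\bx)+R_{t,\bx}$, where $\beta_t(\bx)$ is a constant function, $R_{t,\bx}$ is supported on at most $2t$ directions, and $\sum_\bx|R_{t,\bx}|\ll\sqrt{d/t}$.
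\end{claim}

We may assume $p_t(\bx)>0$, as otherwise everything vanishes. Since $N(\be)-N(-\be)=\bX\cdot\be$, equation (\ref{uN}) gives
$$v_{t,\bx}(\be)-v_{t,\bx}(-\be)=\alpha_t(\bx)\,\bx\cdot\be.$$
So whenever $\bx\cdot\be\ge0$, the function $v_{t,\bx}-\alpha_t(\bx)\bx^+$ takes the value $q_{t-1}(\bx+\be)$ at both $\be$ and $-\be$. This value is the same on all axes where $\bx$ vanishes, and we call it $\beta_t(\bx)$. There are at least $d-t$ such axes and at most $t$ others. Hence
\begin{equation}\label{Rbound}
|R_{t,\bx}|^2\le4\sum_{\be:\,\bx\cdot\be\ge0}q_{t-1}(\bx+\be)^2.
\end{equation}

Let $K_i$ be the smaller of the two values of $N$ on axis $i$. Given $\bX=\bx$, the $K_i$ have sum $(t-|\bx|_1)/2$, and their joint law is proportional to $\prod_i1/(K_i!\,(K_i+|x_i|)!)$. If $x_j=0$ and $a>b$, it follows that $(K_i,K_j)=(a,b)$ is no more likely than $(K_i,K_j)=(b,a)$. So the conditional mean of $K_i$ is largest on the axes where $\bx$ vanishes, and there it is at most $t/(2(d-t))$. If $\be$ is on axis $i$ and $\bx\cdot\be\ge0$, then $N(-\be)=K_i$, and (\ref{uN}) gives $p_{t-1}(\bx+\be)\le\frac43p_t(\bx)$.

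Each $\by$ in the support of $p_{t-1}$ occurs as $\bx+\be$ in (\ref{Rbound}) at most $t$ times, because $\by\cdot\be>0$ is required. Therefore, by (\ref{chi}),
$$
\Bigl(\sum_\bx|R_{t,\bx}|\Bigr)^2\le\sum_\bx\frac{|R_{t,\bx}|^2}{p_t(\bx)}
\ll t\sum_\by\frac{q_{t-1}(\by)^2}{p_{t-1}(\by)}\ll\frac dt ,
$$
which proves Claim \ref{factor}.

\begin{claim}\label{poisson}
For $4\le t\le d/4$ we have $|q_t|_1=2\psi(t^2/4d)+O(1/t+1/\sqrt d)$.
\end{claim}

Write $\lambda=\lambda_t$ and $\dev W=\E|W-\E W|$. By (\ref{qM}), $\lambda|q_t|_1=\dev\E[M\mid\bX]$. The variable $K=\sum_iK_i=(t-|\bX|_1)/2$ is a function of $\bX$, so
\begin{equation}\label{sandwich}
2\dev K-\dev(2K-M)\le\lambda|q_t|_1\le\dev M.
\end{equation}
For $j=2,3$ let $T_j$ count the axes which carry exactly $j$ steps, not all equal. For $c=0,1,2$ put $W_c=T_2+cT_3$.

Each of $M-W_2$, $K-W_1$ and $2K-M-W_0$ is a sum over the axes, in which an axis carrying $n$ steps contributes $O(n^2)$, and nothing if $n\le3$. By the Efron--Stein inequality \cite{BLM}, the variance of such a sum is at most $t$ times the mean square change on deleting the first step. The axis of that step carries $n=1+\Bin(t-1,1/d)$ steps, so the variance is
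$$\ll t\,\E[n^4;n\ge4]\ll t^4/d^3\ll\lambda^2/d.$$
Thus in (\ref{sandwich}) we may replace $2K-M$, $K$, $M$ by $W_0$, $W_1$, $W_2$ at a cost of $O(\lambda/\sqrt d)$.

We estimate $\dev W$, for $W=W_c$, by the Stein--Chen method. Let $\lambda'=\E W$. A Poisson variable of mean $\lambda'$ has mean absolute deviation $2\lambda'\psi(\lambda')$. By the bounds of Barbour and Xia for Lipschitz test functions \cite[Theorem 1.1]{BX}, there is a function $g$ on the nonnegative integers with $|g|\ll1$, $|g(j+1)-g(j)|\ll1/\sqrt{\lambda'}$, and
$$
\lambda'g(j+1)-jg(j)=|j-\lambda'|-2\lambda'\psi(\lambda').
$$
Give each pair of opposite steps the weight $1$, $c/2$ or $0$, according as its axis carries two, three or more steps. Then $W$ is the total weight. Let $W^*$ be the value of $W$ for the walk $\xi_1,-\xi_1,\xi_3,\ldots,\xi_t$, and let $\theta$ be the weight of the first pair in that walk. By symmetry,
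$$\E[Wg(W)]=\lambda\E[\theta g(W^*)],\qquad\lambda'=\lambda\E\theta,$$
and $1-t/d\le\E\theta\le1$. Let $W^\circ$ be the value of $W$ for $\xi_3,\ldots,\xi_t$ alone. Both $W+1$ and $W^*$ differ from $W^\circ+1$ by $O(1)$, and only with probability $O(t/d)$. Hence
\begin{align*}
\dev W-2\lambda'\psi(\lambda')&=\lambda\bigl(\E\theta\;\E g(W+1)-\E[\theta g(W^*)]\bigr)\\
&=-\lambda\Cov\bigl(\theta,g(W^\circ+1)\bigr)+O(\sqrt\lambda\,t/d).
\end{align*}
In the covariance we may replace $\theta$ by $\E[\theta\mid\xi_3,\ldots,\xi_t]$. Changing one step changes this by at most $2/d$, so by Efron--Stein its standard deviation is $O(\sqrt t/d)$. The whole right side is therefore $O(\lambda/\sqrt d)$. Finally,
$$\lambda'\psi(\lambda')/\lambda=\psi(t^2/4d)\bigl(1+O(t/d+1/t)\bigr),$$
and $\psi(t^2/4d)\ll\min(1,\sqrt d/t)$. Claim \ref{poisson} now follows from (\ref{sandwich}).

\begin{claim}\label{short}
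For $4\le t\le d/4$ we have
$$
A_t^\pm=\frac{4d}t\,b(t)\,\psi(t^2/4d)+O(\eps_t),\qquad\mbox{where }\eps_t=dt^{-3/2}+\sqrt{d/t}.
$$
\end{claim}

Combine (\ref{AV}), (\ref{alpha}), Claim \ref{factor}, and the first part of Claim \ref{orbit}. Since $\sum_\bx p_{t-2}(\bx)|\bx|\le\sqrt t$, we get
\begin{equation}\label{reduced}
A_t^\pm=\frac Dt\sum_\bx V\bigl(\pm q_t(\bx)\bx^+\bigr)+O(\eps_t).
\end{equation}
For $|\bx|_1\le t$, let $w\in\Z^k$ list the nonzero $|x_i|$, so that $V(\pm\bx^+)=\nu(\pm w)$. Put $Z(\bx)=t-k+|w-\one|^2$. We have
$$
V(\pm\bx^+)=b(t)+O\bigl((1+\lambda_t+Z(\bx))/\sqrt t\bigr).
$$
For $k\ge t/2$ this follows from Claims \ref{iid} and \ref{orbit}. For $k<t/2$ we have $Z\ge t/2$, and both $b(t)$ and $V(\pm\bx^+)$ are $O(\sqrt Z)=O(Z/\sqrt t)$.

Let $L$ count the pairs of steps which share an axis. By pairwise independence, $\Var L\le\E L=2\lambda_t$. An axis carrying $n$ steps contributes at most $2n(n-1)$ to $Z(\bX)$, so $Z(\bX)\le4L$. It follows that
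\begin{equation}\label{defect}
\sum_\bx|q_t(\bx)|\bigl(1+\lambda_t+Z(\bx)\bigr)\ll1+t/\sqrt d.
\end{equation}
Indeed, for $\lambda_t\ge1$ use Cauchy--Schwarz and (\ref{chi}). For $\lambda_t<1$ use $|q_t|\le p_t+p_{t-2}$, noting that $Z\le2+4L$ at the position after $t-2$ steps.

Thus (\ref{reduced}) becomes $A_t^\pm=(D/t)\,b(t)\,|q_t|_1+O(\eps_t)$, and Claim \ref{poisson} completes the proof of Claim \ref{short}.

\medskip

We can now sum. Since $\sum_{t\le d/4}\eps_t\ll d$, Claims \ref{tail} and \ref{short} give
$$
\sum_{t\ge1}A_t^\pm=d\sqrt{2\pi}\sum_{4\le t\le d/4}\frac{\psi(t^2/4d)}{\sqrt t}
-\frac{2d}3\sum_{4\le t\le d/4}\frac{\psi(t^2/4d)}t+O(d).
$$
By monotonicity and the bound $\psi(t^2/4d)\ll\sqrt d/t$, the first sum is within $O(1)$ of
$$
\int_0^\infty\frac{\psi(t^2/4d)}{\sqrt t}\,dt=\frac{d^{1/4}}{\sqrt2}\int_0^\infty\lambda^{-3/4}\psi(\lambda)\,d\lambda.
$$
The second sum is $\frac12\ln d+O(1)$, by the same bound and because $\psi(\lambda)=e^{-\lambda}$ for $\lambda\le1$. With Claim \ref{exact}, this proves Theorem \ref{main}(a).

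\subsection{The Best and Worst Orderings}

The ordering makes itself felt when $t$ is comparable to $d$. Fix $\tau>0$, put $t=\lceil\tau d\rceil$, and let $d\to\infty$. In the next two claims the estimates may depend on $\tau$, but they are uniform in the ordering.

Let $P$ and $P'$ be independent Poisson variables of mean $\tau/2$. Put $Y=P-P'$ and $h(y)=\E[P\mid Y=y]$. Given $Y=y$, the law of $\min(P,P')$ is proportional to $(\tau/2)^{2j}/(j!\,(j+|y|)!)$, which decreases stochastically in $|y|$. So $h(y)\ll1+|y|$. For $\bx\in\Z^d$ put $h_\bx(\be)=h(\bx\cdot\be)$. Let $\bY$ be a vector of $d$ independent copies of $Y$, independent of the walk.

\begin{claim}\label{linear}
$A_t^\pm=(d/t)\,|q_t|_1\,\E\osc(h_\bY)+o(1)$.
\end{claim}

The values of $N$ on any two axes converge, with all moments, to independent Poisson variables. Hence, for every $\phi$ of polynomial growth,
\begin{equation}\label{lln}
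\frac1D\sum_\be\phi\bigl(N(\be),N(-\be)\bigr)\longrightarrow\E\phi(P,P')\quad\mbox{in }L^2.
\end{equation}
Apply (\ref{qM}) to the first $t-1$ steps on the event $\xi_t=\be$, and use exchangeability. This gives
$$
v_{t,\bx}(\be)=\frac Dt\,\E\Bigl[N(\be)\Bigl(1-\frac{M-N(-\be)}{\lambda_{t-1}}\Bigr);\bX=\bx\Bigr].
$$
Here $1/\lambda_{t-1}\ll1/d$ and $1/\lambda_{t-1}-1/\lambda_t\ll1/d^2$. Also $\E M^2\ll d^2$, while $\E|N|^2$ and $\E\sum_\be N(\be)^2N(-\be)^2$ are $O(d)$. So
\begin{equation}\label{vapprox}
\sum_\bx\Bigl|v_{t,\bx}-\frac Dt\,\E[(1-M/\lambda_t)N;\bX=\bx]\Bigr|\ll d^{-1/2}.
\end{equation}
By symmetry, the value at $\be$ of the expectation in (\ref{vapprox}) depends, for fixed $\bx$, only on $\bx\cdot\be$. We may therefore replace $N$ by $\tilde N$, its average over each class $\{\be:\bX\cdot\be=y\}$.

We have $\E|\tilde N-h_\bX|^2=o(d)$. Indeed, for each fixed $y$ the class average tends to $h(y)$ in probability, by (\ref{lln}). The classes with $|y|>y_0$ contribute at most the sum of $(N(\be)-h_\bX(\be))^2$ over those classes, and its mean is an arbitrarily small multiple of $d$ when $y_0$ is large. The same bound over all classes gives uniform integrability. Since $\E(1-M/\lambda_t)^2\ll1/d$, Cauchy--Schwarz and (\ref{qM}) now yield
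\begin{equation}\label{vh}
\sum_\bx\Bigl|v_{t,\bx}-\frac Dt\,q_t(\bx)h_\bx\Bigr|=o(1).
\end{equation}

The empirical distributions of the $|X_i|$ and of the $|Y_i|$ have the same limit. So some signed permutation $\gamma$, depending on $\bX$ and $\bY$, makes $\gamma\bY$ agree with $\bX$ outside a set of coordinates of expected size $o(d)$. Fourth moments are bounded, so $\E|h_\bX-h_{\gamma\bY}|^2=o(d)$. Apply the first part of Claim \ref{orbit} and average over $\bY$, whose law is invariant under signed permutations. We obtain
$$
\E\bigl(V(\pm h_\bX)-\E\,m(\pm h_\bY)\bigr)^2=o(d).
$$
Insert (\ref{vh}) in (\ref{AV}). By (\ref{chi}) and Cauchy--Schwarz, we may then replace each $V(\pm h_\bx)$ by $\E\,m(\pm h_\bY)$ at a total cost of $o(1)$. The positive and negative parts of $q_t$ both have mass $|q_t|_1/2$, and Claim \ref{linear} follows.

\begin{claim}\label{gauss}
Let $H(\omega)=\E\osc(h_\bY)/\sqrt d$, computed with the ordering $\omega$. Then
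$$H({\rm paired})-o(1)\le H(\omega)\le H({\rm circular})+o(1),$$
and $\liminf\bigl(H({\rm circular})-H({\rm paired})\bigr)>0$.
\end{claim}

We have $h(Y)-h(-Y)=Y$, of variance $\tau$. The sum $h(Y)+h(-Y)=\E[P+P'\mid Y]$ is uncorrelated with $Y$. Its variance $\sigma^2$ is less than $\tau$, because $P+P'$ is not a function of $Y$. Let $I=\{\be_j:r\le j<r'\}$ contain $uD$ directions, and let $s(I)$ count the axes with exactly one direction in $I$. Adding the independent contributions of the axes gives
\begin{equation}\label{variance}
\Var\bigl(S_{r'}(h_\bY)-S_r(h_\bY)\bigr)=\sigma^2u(1-u)\,d+\frac{\tau-\sigma^2}4\,s(I).
\end{equation}
For the paired ordering $s(I)\le2$. For every ordering $s(I)\le D\min(u,1-u)$, with equality for the circular one.

Fix an even $\ell$, and restrict $r$ to the values $\lfloor iD/\ell\rfloor$. This changes $H$ by $O(\ell^{-1/4})$. To see this, center $h_\bY$, and separate the positive from the negative directions in each of the $\ell$ blocks. Each part is a sequence of $O(d/\ell)$ independent centered variables. By Doob's inequality its largest absolute partial sum has fourth moment $O(d^2/\ell^2)$, so the maximum over all blocks has mean $O(\ell^{-1/4}\sqrt d)$. The term $\bar f$ in $S_r$ adds only $O(\sqrt d/\ell)$.

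Now take any sequence of orderings, and pass to a subsequence along which the covariances of the restricted vector $(S_r(h_\bY)/\sqrt d)$ converge. By the central limit theorem this vector tends to a centered Gaussian vector. Its second moments are bounded, so its expected range tends to twice the expected maximum of the limit. The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} says that increasing the variances of all the differences of a centered Gaussian vector cannot decrease its expected maximum. With (\ref{variance}), and letting $\ell\to\infty$, this proves the two inequalities.

For the paired ordering the limit is $\sigma B$ at the points $i/\ell$, where $B$ is a Brownian bridge. For the circular ordering it is $\sigma B+G$. Here $G$ is independent of $B$, is a Brownian motion of variance $(\tau-\sigma^2)/2$ per unit time on $[0,\frac12]$, and satisfies $G(u+\frac12)=G(\frac12)-G(u)$. Evaluate $\sigma B+G$ at the point $i/\ell$ where $B$ is largest, and at the point half a turn away. This shows that its expected maximum exceeds that of $\sigma B$ by at least
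$$\E\max\bigl(G(\tfrac12)-2\sigma\sup|B|,\,0\bigr).$$
This quantity is positive and independent of $\ell$, which proves Claim \ref{gauss}.

\medskip

To finish, take two sequences of orderings $\omega$ and $\omega'$, each with the sign which attains the maximum in Claim \ref{exact}. Put $F_t=A_t(\omega')-A_t(\omega)$, so that
$$\frac{C_d(\omega')-C_d(\omega)}d=\int_0^\infty F_{\lceil\tau d\rceil}\,d\tau .$$
For fixed $t$ we have $F_t=o(d)$. Indeed, Claim \ref{factor} gives $A_t^\pm=\sum_\bx V(\pm\alpha_t(\bx)\bx^+)+O(\sqrt d)$. The mass of $|\alpha_t|$ is $O(d)$, and all but $O_t(1)$ of it lies on $\{0,\pm1\}^d$. There Claim \ref{orbit} gives $V(\pm\bx^+)=\mu_{|\bx|_1}+O_t(1/d)$, whatever the ordering and sign.

Claim \ref{short} gives $F_t\ll\eps_t$ for $4\le t\le d/4$. Together these show that $\limsup d^{-1}\sum_{t\le\tau_0d}|F_t|\ll\sqrt{\tau_0}$ for small $\tau_0$. For $\tau\ge\tau_0$ the integrand is $O(\tau^{-3/2})$ by Claim \ref{tail}. So Fatou's lemma gives
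$$
\liminf_{d\to\infty}\frac{C_d(\omega')-C_d(\omega)}d\ge\int_{\tau_0}^\infty\liminf_{d\to\infty}F_{\lceil\tau d\rceil}\,d\tau-O(\sqrt{\tau_0}).
$$
If $\omega$ is paired or $\omega'$ is circular, the integrand on the right is nonnegative, by (\ref{chi}) and Claims \ref{linear} and \ref{gauss}. If both hold, it is positive for all small $\tau$, because Claim \ref{poisson} gives $\liminf\sqrt d\,|q_t|_1\ge2\sqrt{2/\pi}/\tau-O(1)$. Letting $\tau_0\to0$ proves Theorem \ref{main}(b).

\subsection{A Different Ordering at Each Vertex}\label{varying}

Now let the orderings be arbitrary, and write $m_\bx$ and $\osc_\bx$ for the functionals at the vertex $-\bx$. Put $T=\lfloor d/4\rfloor$. By Claim \ref{tail}, the times $t>T$ contribute $O(d^{3/2})$. So do the remainders in Claim \ref{factor}, since $\sum_\bx|R_{t,\bx}|_1\le\sqrt{2t}\sum_\bx|R_{t,\bx}|\ll\sqrt d$. What is left is the sum, over $\bx$ and $t\le T$, of
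$$
m_\bx(\pm\alpha_t(\bx)\bx^+)=\tfrac12|\alpha_t(\bx)|\osc_\bx(\bx^+)\pm\tfrac12\alpha_t(\bx)\bigl(m_\bx(\bx^+)-m_\bx(-\bx^+)\bigr).
$$
The last terms telescope, as $\sum_{t\le T}\alpha_t=a_T+a_{T-1}$. Their total is $O(d)$, because $m_\bx(\pm\bx^+)\le|\bx|_1$. Next, $\osc_\bx(\bx^+)$ is the sum over a cyclic arc of $\bx^+$ minus its average, so it is at most $|\bx|_1\le t$. By (\ref{alpha}),
\begin{equation}\label{free}
\sum_{t\ge1}A_t^\pm=\sum_{t=4}^T\frac dt\sum_\bx|q_t(\bx)|\osc_\bx(\bx^+)+O(d^{3/2}).
\end{equation}
This is at most $d\sum_{t=4}^T|q_t|_1+O(d^{3/2})$.

For the reverse inequality, let the rotor at $-\bx$ list first the $k$ directions with $\bx\cdot\be>0$. Then
$$\osc_\bx(\bx^+)\ge|\bx|_1(1-k/D)\ge t-Z(\bx)-t^2/D.$$
By (\ref{defect}), replacing $\osc_\bx(\bx^+)$ by $t$ in (\ref{free}) now costs only $O(d^{3/2})$. Hence Claims \ref{exact} and \ref{poisson} give
$$
C_d^*=2d\sum_{t=4}^T\psi(t^2/4d)+O(d^{3/2}).
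$$
The terms with $t<2\sqrt d$ add up to $O(\sqrt d)$. Each later term equals $\sqrt{2d/\pi}\;t^{-1}(1+O(d/t^2))$. So the sum is $\frac12\sqrt{2d/\pi}\,\ln d+O(\sqrt d)$. This proves part (c) and completes the proof of Theorem \ref{main}.\qed

\section{The Conjectures}

Cooper and Spencer bounded the contribution of a single vertex by $O(|\bx|^{-(d+1)}\ln^{d-1}|\bx|)$. Their Conjecture 2 asserts that the logarithm can be removed. This follows quickly from (\ref{Delta}), which holds for every $d\ge1$.

\begin{theorem}
For each fixed $d$ we have $|\Delta_\bx|=O(|\bx|^{-(d+1)})$.
\end{theorem}

\begin{proof}
Here the constants depend on $d$. Assume $|\bx|_1\ge3$, so that only $t\ge3$ occur in (\ref{Delta}). Each $|S_r(v_{t,\bx})|$ is at most a constant times the largest of the differences $q_{t-1}(\bx-\be)-q_{t-1}(\bx-\be')$. As a function of $\bx$, such a difference has Fourier transform
$$
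\varphi(\theta)^{t-3}\,\bigl(\varphi(\theta)^2-1\bigr)\bigl(e^{i\be\cdot\theta}-e^{i\be'\cdot\theta}\bigr),
\qquad\varphi(\theta)=\frac1d\sum_j\cos\theta_j.
$$
Let $\delta$ be the distance on the torus from $\theta$ to the nearer of $0$ and $(\pi,\ldots,\pi)$. Then $|\varphi|\le e^{-c\delta^2}$ and $|\nabla\varphi|\ll\delta$. The product of the last two factors vanishes to third order at both points. By the product rule, every derivative of order $j\le d+3$ of the transform is $O(t^{(j-3)/2}e^{-c't\delta^2})$, and so has $L^1$-norm $O(t^{(j-3-d)/2})$. Fourier inversion with $j=0$ and with $j=d+3$ gives
$$|S_r(v_{t,\bx})|\ll\min\bigl(t^{-(d+3)/2},\,|\bx|^{-(d+3)}\bigr).$$
Now sum over $t$, splitting at $t=|\bx|^2$.
\end{proof}

Conjecture 3 of \cite{CS} asserts that $p_t(\bx)$ is unimodal along the times of the correct parity. It is proved there for $d\le2$, and its analogue for the lazy walk on the cube is proved in \cite{FGS}. In high dimensions it is false.

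\begin{theorem}
Let $d$ be sufficiently large, let $k$ be an even integer within $1$ of $0.55d$, and let $\bx=(k,0,\ldots,0)$. Then $p_{2n}(\bx)$ is not unimodal in $n$.
\end{theorem}

\begin{proof}
Let $I_k(z)=\sum_j(z/2)^{2j+k}/(j!\,(j+k)!)$ be the modified Bessel function. Counting walks axis by axis gives
$$
\Phi(z):=\sum_np_{2n}(\bx)\frac{(dz)^{2n}}{(2n)!}=I_k(z)I_0(z)^{d-1}.
$$
If $p_{2n}(\bx)$ were unimodal, then for every $c>0$ the coefficients of $\Phi(z)-c\cosh dz$ would change sign at most twice. By Descartes' rule of signs for power series \cite[Part V]{PS}, this function would have at most two positive zeros.

For fixed $z>0$, as $d\to\infty$,
$$
\frac1d\ln\frac{2^kk!\,\Phi(z)}{\cosh dz}\longrightarrow g(z)=0.55\ln z+\ln I_0(z)-z.
$$
From $I_0(1)>1.26$ and $I_0(2)<2.28$ we get $g(1)>-0.77$ and $g(2)<-0.79$. Since $I_0(z)\sim e^z/\sqrt{2\pi z}$, we have $g(z)\to\infty$, so $g(z_0)>g(2)$ for some fixed $z_0>2$. For large $d$ we can therefore choose $c>0$ so that $\Phi(z)-c\cosh dz$ is positive at $1$ and $z_0$ and negative at $2$. It is also negative at $0$, so it has three positive zeros.
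\end{proof}

We have not settled Conjecture 1 of \cite{CS}, which asks for a bound, uniform in the location, on the number of sign changes in time of a finite combination of transition probabilities. Claim \ref{exact} makes such a bound unnecessary for estimating the error of the $P$-machine.

\end{document}
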